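\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[margin=1.25in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MMD}{\mathrm{MMD}}
\newcommand{\sd}{\mathrm{sd}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\begin{document}

\title{On the High-dimensional Power of the Linear-time Kernel Two-Sample Test: A Short Proof by Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear-time Maximum Mean Discrepancy test is built to detect any difference between two distributions. Ramdas, Reddi, P\'oczos, Singh and Wasserman gave a formula for its power with the Gaussian kernel when only the means differ, and the sample size $n$ and dimension $d$ grow at arbitrary rates. Their derivation rests on long expansions of the first four moments of a summand of the statistic.

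We give a short proof that avoids these expansions. Each summand is coupled to a constant plus a Gaussian variable, which turns the test into an ordinary one-sample $t$-test. The argument is uniform in the sample size, the mean shift and all bandwidths of order at least $\sqrt d$. We also prove the finite-sample error bound $20/\sqrt n$ for the level. The matching bound for the power holds up to a term that vanishes as $d\to\infty$, and an example shows that this term cannot be removed.
\end{abstract}

\section{Introduction}

In two-sample testing we observe independent samples $x_1,\dots,x_n\sim P$ and $y_1,\dots,y_n\sim Q$ in $\R^d$ and ask whether the two laws agree. Kernel tests are aimed at \emph{general} alternatives,
\begin{equation}\tag{GA}
H_0:P=Q\quad\text{against}\quad H_1:P\ne Q .
\end{equation}
A natural benchmark is their performance against \emph{mean-shift} alternatives,
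\begin{equation}\tag{MSA}
H_0:\delta=0\quad\text{against}\quad H_1:\delta\neq0,
\end{equation}
where $\delta=\mu_P-\mu_Q$ is the difference of the means. Ramdas, Reddi, P\'oczos, Singh and Wasserman \cite{rrpsw}, henceforth RRPSW, determined this performance in high dimensions for the linear-time test of Gretton et al.\ \cite{gretton}. The subject of this paper is a simpler proof of their theorem.

\subsection{Hypothesis testing terminology}

We write $\phi$ for the probability that the test rejects. It is the type-1 error under $H_0$ and the power under $H_1$. The nominal level $\alpha\in(0,1)$ is fixed, $\Phi$ is the standard normal cdf, and $z=\Phi^{-1}(1-\alpha)$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

\subsection{Motivation}

The power formula of RRPSW does not involve the bandwidth, or any moment of the data beyond the second. In their calculation these quantities appear and then cancel. One would like a proof in which they never have to be tracked. Such a proof should also cover arbitrarily large shifts, for which the kernel is far from linear, and arbitrarily large $n$, which magnifies any bias in an approximation.

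\subsection{Related Work (MSA)}

Bai and Saranadasa \cite{bs} and Chen and Qin \cite{cq} analyzed high-dimensional tests based on unbiased estimates of $\|\delta\|^2$. The simplest such estimate, $\langle x-y,x'-y'\rangle$, is the linear-kernel version of the summand studied here. Its role as the leading term for the Gaussian kernel is already visible in \cite{rrpsw,adapt}.

\subsection{Related Work (GA)}

Later work has mostly concerned the quadratic-time statistic \cite{adapt,zhushao,yanzhang,gaoshao,huang}. Student limits as $d\to\infty$ with $n$ fixed are known for other distance-based statistics \cite{sr,cz}.

We borrow three ideas. Expanding a kernel about the typical squared distance, rather than about zero, is the method of El Karoui \cite{elkaroui}, applied to two-sample tests in \cite{zhushao,yanzhang}. Coupling summands one at a time in $L^2$ goes back to Mallows \cite{mallows} and Bickel and Freedman \cite{bf}. Treating Student's statistic for symmetric data by conditioning on magnitudes is due to Efron \cite{efron}, and H\"ormann and Swan \cite{hs} combine this with the Berry--Esseen inequality as we do.

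\section{Power of $\MMD_l$ (Gaussian summands)}

Let $n=2m\ge4$ and $K(w)=\exp(-\|w\|^2/\gamma^2)$. The statistic $\MMD_l^2$ is the average of the $m$ i.i.d.\ summands
\[
h_i=K(x_{2i-1}-x_{2i})+K(y_{2i-1}-y_{2i})-K(x_{2i-1}-y_{2i})-K(x_{2i}-y_{2i-1}),
\]
whose mean is the population $\MMD^2$. For $a\in\R^m$ with average $\bar a$, put
\[
S(a)=\Big(\frac1m\sum_i(a_i-\bar a)^2\Big)^{1/2},\qquad F(a)=\sqrt m\,\bar a-zS(a).
\]
The test rejects when $\sqrt n\,\MMD_l^2>z\sqrt v$, where $v=2S(h)^2$ and $h=(h_1,\dots,h_m)$. Thus $\phi=\Pr(F(h)>0)$.

The map $F$ is positively homogeneous, and adding a constant $b$ to every entry adds $\sqrt m\,b$ to $F$. Since $S$ is a seminorm, $|F(a+e)-F(a)|\le\sqrt m\,|\bar e|+|z|S(e)$. If $e$ has i.i.d.\ \emph{centered} entries, then $m\E\bar e^2=\E e_1^2$ and $\E S(e)^2\le\E e_1^2$. Hence, whatever the dependence between $a$ and $e$,
\begin{equation}\label{eq:stable}
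\|F(a+e)-F(a)\|_2\le(1+|z|)\,\|e_1\|_2 .
\end{equation}
This bound does not involve $m$, which is why $n$ and $d$ may grow at any rates.

Suppose for a moment that the summands were $\lambda/\sqrt m+G_i$, with $G\sim N(0,I_m)$. Since $\sqrt m\,\bar G$ is standard normal and independent of $S=S(G)$, the power would be
\[
p(\lambda):=\Pr(\lambda+F(G)>0)=\E\,\Phi(\lambda-zS).
\]
From $mS^2\sim\chi^2_{m-1}$ we get $\E S^2=1-2/n$ and $\E(S-1)^2\le\E(S^2-1)^2\le4/n$. Therefore $2(1-\E S)=\E(S-1)^2+1-\E S^2$ lies in $[0,6/n]$. Taylor's formula at $S=1$, with $|\Phi'|\le0.4$ and $|\Phi''|\le1/4$, gives
\begin{equation}\label{eq:student}
|p(\lambda)-\Phi(\lambda-z)|\le\frac{1.2|z|+0.5z^2}{n}\le\frac{1+z^2}{n}.
\end{equation}

\subsection{The challenges in high dimensions}

Four things remain to be done for the actual summands.
\begin{enumerate}
\item[C1.] Show that a summand is nearly Gaussian when $\delta=0$.
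\item[C2.] Show that a shift of any size adds nearly a constant to it. This constant is multiplied by $\sqrt m$, so it is needed up to a small \emph{relative} error.
\item[C3.] Transfer these two approximations to the rejection probability.
\item[C4.] Under the null, obtain an error bound in terms of $n$ alone.
\end{enumerate}

\section{Assumptions and Contributions}

The model is that of RRPSW.
\begin{enumerate}
\item[A1.] $x_i=Us_i+\mu_P$ and $y_i=Ut_i+\mu_Q$, where $U$ is an orthogonal $d\times d$ matrix. All coordinates of all the vectors $s_i,t_i$ are i.i.d., from a fixed law with mean zero and variance $\sigma^2>0$.
\item[A2.] This law has a finite sixth moment.
\end{enumerate}
Define
\[
\lambda=\frac{\sqrt n\,\|\delta\|^2}{\sqrt{8d\sigma^4+8\sigma^2\|\delta\|^2}},\qquad \beta=\Phi(\lambda-z).
\]

\begin{theorem}\label{thm}
Assume A1 and A2, and fix $c>0$. There are a sequence $\epsilon_d\to0$ and an integer $d_0$, depending only on $c$, $\alpha$ and the coordinate law, such that the following hold for every even $n\ge4$, every $\delta\in\R^d$ and every bandwidth with $\gamma^2\ge c\sigma^2d$.
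\begin{enumerate}
\item[(a)] $|\phi-\beta|\le(1+z^2)/n+\epsilon_d$.
\item[(b)] If $\delta=0$ and $d\ge d_0$, then $|\phi-\alpha|\le20/\sqrt n$.
\end{enumerate}
In particular, if $\gamma=\Omega(\sqrt d)$ and $(n,d)\to\infty$ at any rate, the type-1 error tends to $\alpha$ and the power is $\beta+o(1)$.
\end{theorem}

The last sentence is the asymptotic assertion of \cite[Theorem 1]{rrpsw}. That theorem also describes the finite-sample level and power as behaving like $\alpha+20/\sqrt n$ and $\beta-20/\sqrt n$. Part (b) is the first of these claims, and part (a) gives the second in the following form.

\begin{corollary}\label{cor}
We have $\phi\ge\beta-20/\sqrt n-\epsilon_d$ whenever $20\sqrt n>1+z^2$, and for every $n$ if $10^{-80}\le\alpha\le1/2$. In either case, for each fixed $n$, we have $\phi\ge\beta-20/\sqrt n$ for all large $d$.
\end{corollary}

Indeed, $20\sqrt n>1+z^2$ means that $(1+z^2)/n<20/\sqrt n$. For the stated levels $1+z^2<400$, so this condition holds when $n>400$, and for $n\le400$ the bounds are trivial.

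\subsection{Remarks about assumptions}

The shift is unrestricted and may vary with $n$ and $d$. As in the theorem of RRPSW, the bandwidth is not random. The sixth moment is used only to obtain the exponent $3$ in Lemma~\ref{lem:noise}. Part (a) needs only the exponent $2$, so the same proof gives it under four moments.

\subsection{Remark about finite samples}

The finite-sample claims of RRPSW are derived from moment formulas that hold up to factors $1+o(1)$, so they are statements about large $d$. For the power this qualification matters: read as an exact inequality for all $n$, the claim is false.

\begin{proposition}\label{prop}
Let the coordinates be standard normal, and fix any $d$ and $\gamma$. If $\|\delta\|^2=2\sqrt{d/m}$, then $\beta-\phi$ has a strictly positive limit as $n\to\infty$.
\end{proposition}

So $\phi\ge\beta-20/\sqrt n$ fails when $n$ grows fast enough with $d$, and $\epsilon_d$ cannot be dropped from Corollary~\ref{cor}. The proof is in the Appendix and is not needed for Theorem~\ref{thm}.

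\subsection{Comparisons to earlier proofs}

RRPSW expand the kernel coordinate by coordinate. They evaluate five types of integrals for the variance of a summand and multinomial sums for its third and fourth moments, and then control the empirical variance separately. Here one scalar inequality, used twice, replaces the moment calculations, and \eqref{eq:stable} handles the empirical mean and variance together.

The later power analyses closest to ours do not cover the full range of Theorem~\ref{thm}. The Gaussian-kernel theorem of \cite{adapt} assumes eight moments, $\gamma^2/d\to\infty$, a small shift and a polynomial bound on $n$. The non-null limit theorems of \cite{yanzhang} assume eight moments, $\gamma^2\asymp d$ and $\|\delta\|^2=O(d)$, and limit the growth of $n$. Both papers allow more general covariances and treat the harder quadratic-time statistic. The step that frees us from restrictions on $\delta$ and $n$ is Lemma~\ref{lem:signal}.

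\section{Proof of Theorem 1}

The four subsections below address C1--C4 in turn. We quote two classical results on sums of independent variables.

\begin{fact}[Moments in the central limit theorem; \cite{vonbahr}, {\cite[Section 7.5]{gut}}]\label{fact:clt}
Let $\xi_j$ be i.i.d.\ and centered, with variance $\nu^2$ and $\E|\xi_1|^q<\infty$ for some $q\ge2$. Put $Z_d=d^{-1/2}\sum_{j\le d}\xi_j$. Then $(|Z_d|^q)_{d\ge1}$ is uniformly integrable. Consequently, the quantile coupling of $Z_d$ with a standard normal $G_d$ satisfies $\|Z_d-\nu G_d\|_q\to0$.
\end{fact}

\begin{fact}[Berry--Esseen; \cite{shevtsova}]\label{fact:be}
If $\xi_i$ are independent and centered with $\sum_i\E\xi_i^2=1$, then $\sup_x|\Pr(\sum_i\xi_i\le x)-\Phi(x)|\le0.56\sum_i\E|\xi_i|^3$.
\end{fact}

The scalar inequality is as follows. Let $g(a)=\int_0^1e^{-\theta a}\,d\theta=(1-e^{-a})/a$, which decreases from $g(0)=1$. If $a\ge0$ and $a+b\ge0$, then
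\begin{equation}\label{eq:exp}
|e^{-a-b}-e^{-a}|\le g(a)|b|,\qquad |e^{-a-b}-e^{-a}+be^{-a}|\le g(a)b^2 .
\end{equation}
Indeed, the left sides equal $|b|\int_0^1e^{-a-\theta b}\,d\theta$ and $b^2\int_0^1(1-\theta)e^{-a-\theta b}\,d\theta$, and $a+\theta b\ge(1-\theta)a$.

After translating, rotating and rescaling the data and the bandwidth, we may assume that $\sigma=1$, $x_i=s_i+\delta$, $y_i=t_i$ and $\gamma^2\ge cd$. We may also take $c\le1$. The symbols $O$ and $o$ refer to $d\to\infty$ and are uniform in $n$, $\delta$ and $\gamma$.

Write $s,s',t,t'$ for the four vectors in one summand. The summand splits into noise and signal:
\begin{equation}\label{eq:split}
h_1=h^0+\Delta(s-t')+\Delta(s'-t),
\end{equation}
where
\[
h^0=K(s-s')+K(t-t')-K(s-t')-K(s'-t),\qquad \Delta(w)=K(w)-K(w+\delta).
\]
Each of the four differences has the law of $W=s-t$, which is symmetric with covariance $2I$. Hence $\E h^0=0$ and $\MMD^2=2\E\Delta(W)$. Set
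\[
\tau=\frac{2d}{\gamma^2}\le\frac2c,\qquad \kappa=\frac{4e^{-\tau}\sqrt d}{\gamma^2},\qquad \zeta=\frac{\|W\|^2-2d}{\sqrt d}.
\]
Then $K(W)=\exp(-\tau-\zeta\sqrt d/\gamma^2)$. By A2 and Fact~\ref{fact:clt}, the variables $|\zeta|^3$ are uniformly integrable.

\subsection{The Noise}

Under the null, the bandwidth affects a summand to first order only through the scale $\kappa$.

\begin{lemma}\label{lem:noise}
There is a coupling of $h^0$ with a standard normal $G_1$ such that $\|h^0/\kappa-G_1\|_3=o(1)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:exp} with $a=\tau$ and $b=\zeta\sqrt d/\gamma^2$. It gives
\[
K(W)=e^{-\tau}\big(1+\tau-\|W\|^2/\gamma^2\big)+R,\qquad |R|\le2|b|\min(1,|b|).
\]
Thus $|R|/\kappa\le e^{2/c}\,|\zeta|\min\big(1,|\zeta|/(c\sqrt d)\big)$, which tends to zero in $L^3$ by uniform integrability. Substitute this expansion into the four terms of $h^0$. The constants cancel, and
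\[
\|s-t'\|^2+\|s'-t\|^2-\|s-s'\|^2-\|t-t'\|^2=2\ell,\qquad \ell:=\langle s-t,s'-t'\rangle .
\]
So $\|h^0/\kappa-\ell/(2\sqrt d)\|_3=o(1)$. Since $\ell$ is a sum of $d$ i.i.d.\ centered variables with variance $4$ and finite third moment, Fact~\ref{fact:clt} finishes the proof.
\end{proof}

\subsection{The Signal}

The term $\|\delta\|^2$ factors out of $K(W+\delta)$ exactly, so we expand only in the cross term $\langle W,\delta\rangle$. The factor $g$ in \eqref{eq:exp} then keeps the error proportional to the signal, however large or small the shift is. Put
\[
\eta=\frac{\|\delta\|^2}{\gamma^2},\qquad \psi=1-e^{-\eta}=\eta\,g(\eta),\qquad \rho=\frac{2e^{-\tau}\psi}{\kappa}=\frac{\|\delta\|^2g(\eta)}{2\sqrt d}.
\]

\begin{lemma}\label{lem:signal}
$\MMD^2/\kappa=\rho\,(1+O(d^{-1/2}))$ and $\sd(\Delta(W))/\kappa=O(d^{-1/4})(1+\rho)$.
\end{lemma}

\begin{proof}
Let $a=\eta+\|W\|^2/\gamma^2$ and $b=2\langle W,\delta\rangle/\gamma^2$, so that $a+b=\|W+\delta\|^2/\gamma^2\ge0$. Then
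\[
\Delta(W)=\psi K(W)-r,\qquad r=e^{-a-b}-e^{-a}.
\]
We have $g(a)\le g(\eta)\le1$ and $\E b^2=8\eta/\gamma^2$. Also $\E[be^{-a}]=0$, because $W$ is symmetric. By \eqref{eq:exp},
\[
|\E r|\le g(\eta)\,\E b^2=\frac{8\psi}{\gamma^2},\qquad \E r^2\le g(\eta)^2\,\E b^2\le\frac{8\psi}{\gamma^2}=\frac{e^{2\tau}\kappa^2\rho}{\sqrt d},
\]
and also $\|K(W)-e^{-\tau}\|_2\le\|\zeta\|_2\sqrt d/\gamma^2=O(d^{-1/2})$. As $\tau$ is bounded and $\gamma^2\ge cd$, it follows that $\E\Delta(W)=e^{-\tau}\psi\,(1+O(d^{-1/2}))$ and
\[
\sd(\Delta(W))/\kappa=O\big(d^{-1/2}\rho+d^{-1/4}\sqrt\rho\,\big).\qedhere
\]
\end{proof}

\subsection{The Coupling}

The two lemmas let us compare the test with the $t$-test of Section 2. Together with \eqref{eq:student}, the next lemma proves part (a).

\begin{lemma}\label{lem:couple}
$\epsilon_d:=\sup_{n,\delta,\gamma}|\phi-p(\lambda)|$ tends to zero.
\end{lemma}

\begin{proof}
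Apply the coupling of Lemma~\ref{lem:noise} independently to each summand. By \eqref{eq:split} and Lemma~\ref{lem:signal},
\[
h_i/\kappa=\MMD^2/\kappa+G_i+e_i,
\]
where $G\sim N(0,I_m)$ and the $e_i$ are i.i.d.\ and centered, with $\|e_1\|_2=o(1+\rho)$. Put $\Lambda=\sqrt m\,\rho$. Then \eqref{eq:stable} and Lemma~\ref{lem:signal} give
\begin{equation}\label{eq:main}
\big\|F(h)/\kappa-\Lambda-F(G)\big\|_2=o(1+\Lambda).
\end{equation}
To compare $\Lambda$ with $\lambda$, let $u=\sqrt{m/d}\,\|\delta\|^2$, so that $\Lambda=\frac u2\,g(\eta)$ and $\lambda=\frac u2(1+\|\delta\|^2/d)^{-1/2}$. We have $g(\eta)\ge1/(1+\eta)$, and both $\eta$ and $\|\delta\|^2/d$ are at most $u/(c\sqrt d)$. Hence
\begin{equation}\label{eq:sandwich}
\text{both $\Lambda$ and $\lambda$ lie between}\quad\frac{u/2}{1+u/(c\sqrt d)}\quad\text{and}\quad\frac u2 .
\end{equation}
It suffices to show that $\phi-p(\lambda)\to0$ along any sequence of parameters with $d\to\infty$. Passing to a subsequence, we may assume that $u$ is bounded or tends to infinity.

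If $u$ is bounded, \eqref{eq:main} and \eqref{eq:sandwich} show that $F(h)/\kappa-(\lambda+F(G))\to0$ in $L^2$. Given $S(G)$, the variable $F(G)$ is normal with variance one, so its density is at most $0.4$ for every $m$. Therefore $\phi-p(\lambda)\to0$.

If $u\to\infty$, then $\Lambda$ and $\lambda$ tend to infinity by \eqref{eq:sandwich}, while $\|F(G)\|_2\le1+|z|$ by \eqref{eq:stable}. So $F(h)/(\kappa\Lambda)$ and $(\lambda+F(G))/\lambda$ both tend to $1$ in $L^2$, and $\phi$ and $p(\lambda)$ both tend to $1$.
\end{proof}

\subsection{The Berry--Esseen Bound}

Under the null, exchanging $s$ and $t$ changes the sign of a summand. This symmetry removes the term $\epsilon_d$.

\begin{proof}[Proof of part (b)]
We may assume $n>400$. The variables $X_i=h_i/\kappa$ are i.i.d.\ and symmetric. By Lemma~\ref{lem:noise}, their first three absolute moments approach those of a standard normal. So for $d\ge d_0$,
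\[
\E|X_1|\ge3/4,\qquad \mathrm{Var}\,|X_1|\le1/2,\qquad \E|X_1|^3\le2 .
\]
By Chebyshev's inequality, the event $A=\{\sum_i|X_i|\ge m/2\}$ fails with probability at most $8/m$. On $A$ we have $\sum_iX_i^2\ge m/4$.

On $A$, put $T=\sum_iX_i/(\sum_iX_i^2)^{1/2}$. The test rejects exactly when $T>z\sqrt{1-T^2/m}$, that is, when $T>z':=z/\sqrt{1+z^2/m}$. Given the magnitudes $|X_i|$, the signs are independent and fair. Fact~\ref{fact:be}, applied conditionally, yields
\[
|\phi-(1-\Phi(z'))|\le\frac8m+0.56\,\frac{m\,\E|X_1|^3}{(m/4)^{3/2}}\le\frac8m+\frac9{\sqrt m}.
\]
The function $y(\theta)=z/\sqrt{1+\theta z^2}$ satisfies $y'=-y^3/2$, and $\sup_y|y|^3\Phi'(y)<1/2$. Hence $|\Phi(z)-\Phi(z')|\le1/(4m)$. Since $m>200$, we conclude that
\[
|\phi-\alpha|\le\frac9m+\frac9{\sqrt m}\le\frac{10}{\sqrt m}<\frac{20}{\sqrt n}.\qedhere
\]
\end{proof}

\section{Conclusion}

Under a mean shift in high dimensions, the linear-time Gaussian kernel test behaves like a one-sample $t$-test, uniformly in the sample size. This explains the form of the power formula. It also explains why the bandwidth is absent from it: whenever the power is not already close to one, the bandwidth enters to first order only through the scale $\kappa$, which studentization removes.

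We have not determined the rate of $\epsilon_d$, nor treated bandwidths chosen from the same data. The quadratic-time statistic would need a substitute for \eqref{eq:stable}, because its summands are dependent.

\appendix

\section{Proof of Proposition 1}

Here $d$ and $\gamma$ are fixed and $m\to\infty$, so $\delta\to0$ and $\beta\to\Phi(1-z)$. The function $J(\delta)=\E K(s-s'+\delta)$ is smooth and even, and $\MMD^2=2(J(0)-J(\delta))$. Gaussian integration by parts in $s$ and $s'$, followed by rotation invariance, gives
\[
-\nabla^2J(0)=\E\big[s\,s'^{\top}K(s-s')\big]=\frac{\E[\langle s,s'\rangle K(s-s')]}{d}\,I=\frac{\E[\ell h^0]}{4d}\,I .
\]
For the last step, expand $\ell h^0$ into sixteen products of an inner product and a kernel value. The four in which both factors involve the same pair of vectors have equal means. The other twelve have mean zero, since the inner product contains a centered vector independent of everything else in the product.

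Since $\|\delta\|^2=2\sqrt{d/m}$ and $\|\ell\|_2=2\sqrt d$, Taylor's formula yields
\[
\sqrt m\,\MMD^2\to\frac{\E[\ell h^0]}{2\sqrt d}=\theta\,\|h^0\|_2,
\]
where $\theta$ is the correlation of $\ell$ and $h^0$. The summands are bounded by $2$, and their variance tends to $\|h^0\|_2^2>0$. So $S(h)\to\|h^0\|_2$ in probability, and Lindeberg's theorem gives $\phi\to\Phi(\theta-z)$. Finally $\theta<1$, because the bounded variable $h^0$ is not a positive multiple of the unbounded variable $\ell$. \qed

\end{document}
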